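# Weak Admissibility on Tree-Like Argumentation Frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak admissibility relaxes Dung's admissibility by asking a set of arguments to counter only those attackers that are themselves acceptable. The definition is recursive, and reasoning with it is PSPACE-complete. For the classical semantics, bounded treewidth and small distance to acyclicity are the standard routes to tractability, but it has been open whether they help under weak admissibility. In this paper, we show that they do not. Reasoning remains PSPACE-complete on frameworks of pathwidth 15, of constant bandwidth, and of constant treedepth, and on frameworks that become acyclic when a single argument is deleted. It follows, without any complexity assumption, that weak admissibility has no encoding in monadic second-order logic. We also give a polynomial-time algorithm for bounded vertex integrity, one level below the hard instances of constant treedepth.

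## 1 Introduction

Abstract argumentation frameworks (AFs), introduced by Dung [8], represent arguments as vertices and attacks as edges of a directed graph. Dung observed that his semantics let a self-defeating argument block the arguments that it attacks. Baumann, Brewka, and Ulbricht [2] addressed this problem with *weak admissibility*, under which an attacker counts only if it is acceptable in the part of the framework that is still undecided. The notion has since been studied axiomatically [3, 6] and extended to structured argumentation [4].

Its computational cost is high. Dvořák, Ulbricht, and Woltran [13] proved that all non-trivial standard reasoning problems are PSPACE-complete. They also identified easier graph classes and, as a step towards fixed-parameter algorithms, showed that the computation can be split along strongly connected components. For the classical semantics, much more is known. Reasoning is fixed-parameter tractable with respect to treewidth, either via monadic second-order logic (MSO) and Courcelle's theorem [5, 9, 12] or via explicit algorithms and encodings [11, 15, 17]. Similar results hold for clique-width [18] and, for the admissibility-based semantics, for the distance to acyclicity [10]. To the best of our knowledge, the complexity of weak admissibility has remained open for all of these parameters.

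There is a natural reason to expect tractability. Each step of the recursion deletes the arguments that it uses, so a line of attacks and counterattacks can cross a small separator only a few times. We show that the problem is nevertheless as hard as in general. An objection that passes through the separator can be *threatened* at every step without being raised, and is therefore not used up. This threat forces any number of otherwise unrelated parts of a framework to evolve in lockstep.

**Contributions.** We obtain the following results.

- We show that credulous acceptance is PSPACE-complete for AFs of pathwidth at most 15, and hence for bounded treewidth and clique-width. It is also PSPACE-complete for constant bandwidth, so bounding the degree as well does not help. As a consequence, weak admissibility is not MSO-definable.
- We then prove PSPACE-completeness for constant treedepth, using trees of height two with boundedly many arguments per node. For height one, which corresponds to bounded vertex integrity, we give a polynomial-time algorithm.
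- Finally, we show PSPACE-completeness at distance one from the acyclic AFs, which is optimal. All hardness results extend to verification and to skeptical acceptance under weakly preferred semantics.

## 2 Preliminaries

**Argumentation Frameworks.** An *AF* $F=(A,\to)$ is a finite directed graph. We read $a\to b$ as "$a$ attacks $b$" and write $a\leftrightarrow b$ for a mutual attack. A set attacks, or is attacked, if one of its members does, or is. A set is *conflict-free* if it does not attack itself. It is a *stable extension* if, in addition, it attacks every argument outside it. An acyclic AF has exactly one stable extension. By Richardson's theorem [19], every AF without directed cycles of odd length has at least one. All subframeworks are induced, and the AFs that we construct have no self-attacks.

**Weak Admissibility.** The *reduct* $F^E$ is obtained from $F$ by deleting $E$ and every argument attacked by $E$. If $E$ is a set of arguments of $F^S$, then $(F^S)^E=F^{S\cup E}$.

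**Definition 1** ([2])**.** A set $E$ is *weakly admissible* in $F$ if it is conflict-free and no attacker of $E$ is acceptable in $F^E$. An argument is *acceptable* in an AF if it belongs to a weakly admissible set of that AF. The subset-maximal weakly admissible sets are called *weakly preferred*.

The recursion terminates because the empty set has no attackers and every other set has a smaller reduct. An attacker of $E$ that is acceptable in $F^E$ is said to *refute* $E$. A conflict-free set that attacks all of its attackers is weakly admissible, since none of them is in the reduct. In particular, stable extensions are weakly admissible and unattacked arguments are acceptable.

**Example 2.** In the cycle $x\to y\to z\to x$, nothing is acceptable: the reduct for $\{x\}$ consists of $z$ alone, so $z$ refutes $\{x\}$, and the other cases are symmetric. If we add an argument $a$ and the attack $x\to a$, then $\{a\}$ is weakly admissible, although it does not attack $x$.

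The *credulous acceptance* problem, Cred, asks whether a given argument $q$ is acceptable in a given AF. It is in PSPACE [13], so our completeness proofs only need to show hardness. We will use the following link to stable extensions.

**Lemma 3.** *Let $H$ be conflict-free in an AF $G$, and let $G^H$ have no odd cycle. Then $H$ is contained in a weakly admissible set of $G$ iff $G^H$ has a stable extension that does not attack $H$.*

*Proof.* If $J$ is such an extension, then $H\cup J$ is stable in $G$. Conversely, let $E\supseteq H$ be weakly admissible. As a subframework of $G^H$, the reduct $G^E$ has a stable extension $I$. The members of $I$ are acceptable in $G^E$, so $I$ does not attack $E$. Hence $E\cup I$ is stable in $G$, and $(E\cup I)\setminus H$ is the required extension of $G^H$. ∎

**Structural Parameters.** A *path decomposition* of an AF is a sequence of sets of arguments, called bags, such that each argument occurs in a non-empty interval of bags and the ends of each attack share a bag. The *pathwidth* is the least possible size of the largest bag, minus one. It is an upper bound on the treewidth.

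The *bandwidth* is the least $k$ such that the arguments can be ordered with the ends of each attack at most $k$ positions apart. The *distance to acyclicity* is the least number of arguments whose deletion leaves no directed cycle.

A *layout* of height $\ell$ and width $k$ places the arguments on the nodes of a rooted tree of height at most $\ell$, with at most $k$ per node, such that the ends of each attack lie on a common root-to-leaf path. An AF with such a layout has treedepth at most $(\ell+1)k$. Height one and bounded width amount to bounded *vertex integrity*: deleting boundedly many arguments leaves connected components of bounded size.

**Quantified Boolean Formulas.** Throughout, we fix a formula
$$\Phi=\exists v_1\forall v_2\cdots\exists v_n\,(C_1\wedge\dots\wedge C_r).$$
Here $n\ge 3$ is odd, each clause has at most three literals, and each variable occurs in some clause. Deciding whether $\Phi$ is true is PSPACE-complete under logspace reductions [20].

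A word $\beta\in\{0,1\}^t$ is *allowed* if $1\le t<n$, or if $t=n$ and $\beta$ satisfies all clauses. An allowed word $\beta$ is *good* if neither $\beta0$ nor $\beta1$ is good. Words that are not allowed are not good. By downward induction on the length, a word of odd length is good iff the formula remaining after this partial assignment is true, and a non-empty word of even length is good iff that formula is false. Thus $\Phi$ is true iff one of the words $0$ and $1$ is good.

## 3 An Encoding of Games

The goal of this section is to make an AF enforce arbitrary rules on a two-player game, while adding very little to the underlying graph. As in the hardness proof of [13], successive reducts will correspond to successive quantifiers. We first define the games.

**Definition 4.** A *game* $\Gamma$ consists of an AF on a set $M$ of *moves* and a family of *legal* subsets of $M$.

- A *turn at* $S\subseteq M$ is a non-empty conflict-free set $E$ of moves, none of which is in $S$ or attacked by $S$, such that $S\cup E$ is legal.
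- An *answer* to this turn is a turn at $S\cup E$ that attacks $E$.
- A turn is *winning* if it has no winning answer.
- A *play* is a non-empty sequence of turns that starts with a turn at $\emptyset$ and in which each later turn answers the previous one.

We think of $S$ as the set of moves played so far. A game with a distinguished move $q$ *simulates* $\Phi$ if each play of length $t$ can be labeled with an allowed word of length $t$ such that:

1. both labels $0$ and $1$ occur among the first turns that contain $q$; and
2. the labels of the one-step extensions of a play labeled $\beta$ are exactly the allowed words among $\beta0$ and $\beta1$.

**Definition 5.** An AF $F$ *realizes* $\Gamma$ if it contains the AF of $\Gamma$ as a subframework and has a set $H$ of further arguments, called *accusers*, such that for all $S\subseteq M$:

- **(R1)** Every move is attacked by an accuser and has no attackers outside $M\cup H$. No move attacks an accuser.
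- **(R2)** Each accuser is acceptable in $F^S$ iff $S$ is illegal.
- **(R3)** A weakly admissible set of $F^S$ that contains a move consists of moves only.

**Lemma 6.** *If $F$ realizes a game that simulates $\Phi$, then $q$ is acceptable in $F$ iff $\Phi$ is true.*

*Proof.* We claim that the weakly admissible sets of $F^S$ that contain a move are exactly the winning turns at $S$. We use induction on $|M\setminus S|$. By (R3), it suffices to consider a non-empty conflict-free set $E$ of moves of $F^S$. By (R1), its attackers in $F^{S\cup E}$ are moves and accusers, including at least one accuser. By (R2), no accuser refutes $E$ iff $S\cup E$ is legal. By the induction hypothesis, no move refutes $E$ iff no winning turn at $S\cup E$ attacks $E$. This proves the claim.

By Condition 2 and downward induction on the length, the last turn of a play is winning iff the label of the play is good. By Condition 1, $q$ therefore lies in a winning turn at $\emptyset$ iff $0$ or $1$ is good. ∎

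It remains to check legality inside an AF. We use the familiar reading of arguments as NOR gates and of mutual attacks as free choices; cf. [7].

A *referee* consists of a set $V$ of new arguments, called *gates*, a distinguished gate $d$, and attacks from $M\cup V$ to $V$, such that there is no odd cycle among the gates. A *run on* $S\subseteq M$ is a stable extension of the subframework formed by the gates that $S$ does not attack. The gates in the run are called *true*. Thus a gate is true iff none of its attackers is a true gate or a move in $S$. The referee *checks* $\Gamma$ if the legal sets are exactly those $S$ for which $d$ is true in every run on $S$.

Gates are ordinary arguments, so a player could include one in a turn and thereby damage the referee. To prevent this, we attach them to copies of the cycle from Example 2.

Partition $M\cup V$ into *sites* $W_1,\dots,W_L$. For each $i$, add arguments $h_i,x_i,y_i,z_i$, and a *link* $g_{i,j}$ for each $j\in\{1,\dots,L\}$ with $|i-j|=1$. Let $X_i$ consist of $x_i$, the links $g_{i,j}$, and the gates in $W_i$. Add the following attacks:

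- $h_i$ attacks every move in $W_i$, and $d\to h_i$ for the site $W_i$ that contains $d$;
- $z_i\to w\to y_i$ for every $w\in X_i$, and $y_i\to z_i$;
- $h_i\leftrightarrow y_i$ and $h_i\leftrightarrow z_i$;
- $g_{i,j}\to h_i$ and $g_{i,j}\leftrightarrow h_j$.

We call the result the *refereed framework*. If $L=1$, there are no links, and we omit the indices.

**Lemma 7.** *If the referee checks $\Gamma$, then the refereed framework $F$ realizes $\Gamma$, with accusers $H=\{h_1,\dots,h_L\}$.*

*Proof.* Condition (R1) holds by construction. Let $S\subseteq M$. Since moves attack only moves and gates, all arguments outside $M\cup V$ are present in $F^S$. Let $E$ be weakly admissible in $F^S$, and let $G=F^{S\cup E}$. We establish four facts.

*(a) $y_i\notin E$.* Otherwise $x_i,z_i\notin E$, as $E$ is conflict-free. The only attacker of $x_i$ is $z_i$, which $y_i$ deletes. So $x_i$ is present and unattacked in $G$, and it refutes $E$.

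*(b) $z_i\notin E$.* Otherwise, since $z_i$ attacks all attackers of $y_i$, none of them is in $E$ or in $G$. So $y_i$ is present and unattacked in $G$, and it refutes $E$.

*(c) If $E$ meets $X_i$, then $h_i\in E$.* Otherwise, by (a) and (b), $z_i$ is present in $G$, while $y_i$ is deleted. The only possible attacker of $z_i$ in $G$ is $h_i$, which $z_i$ attacks. So $z_i$ is acceptable in $G$, and it refutes $E$.

*(d) If $h_i\in E$ and $|i-j|=1$, then $h_j\in E$.* Suppose not. The link $g_{i,j}$ is not in $E$, because it attacks $h_i$. Its attackers $z_i$ and $h_j$ are not in $E$ either, so it is present in $G$. As $h_i$ deletes $z_i$ and $g_{i,j}$ attacks $h_j$, the link is acceptable in $G$, and it refutes $E$.

By (d), $E$ either contains $H$ or avoids it. If $E$ contains a move, then it cannot contain $H$, and by (a)–(c) it consists of moves only. This is (R3).

Moreover, an accuser is acceptable in $F^S$ iff some weakly admissible set contains all of $H$. The reduct $F^{S\cup H}$ consists of the gates not attacked by $S$ and the isolated arguments $x_i$. The only possible attacker of $H$ in it is $d$. By Lemma 3, the accusers are acceptable iff $d$ is false in some run on $S$. This is (R2). ∎

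## 4 Frameworks of Bounded Pathwidth and Bandwidth

We now design a game whose rules can be checked with very little communication. Each clause receives its own copy of the whole sequence of assignments. The referee compares only two bits per copy, and this suffices to keep all copies identical.

For each clause $C_j$, the game $\Gamma_\Phi$ has a *thread* with *ticks* $a_{j,t}$ and *bit moves* $b_{j,t}$, for $1\le t\le n$. The attacks are
$$a_{j,t+1}\to a_{j,t}\qquad\text{and}\qquad a_{j,t+1}\to b_{j,t}\qquad(1\le t<n).$$
Given a set $S$ of moves, the $t$-th bit of thread $j$ is $1$ iff $b_{j,t}\in S$. The set $S$ is legal iff it obeys the following rules.

- **(T1)** For each $j$, the ticks of thread $j$ in $S$ form a non-empty initial segment $a_{j,1},\dots,a_{j,t_j}$, and $b_{j,t}\in S$ only if $t\le t_j$.
- **(T2)** The parity of $t_j$ and the $t_j$-th bit of thread $j$ do not depend on $j$.
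- **(T3)** If $t_j=n$, then the bits of thread $j$ satisfy $C_j$.

**Lemma 8.** *The game $\Gamma_\Phi$, with $q=a_{1,1}$, simulates $\Phi$.*

*Proof.* For $\gamma\in\{0,1\}$, let $E_t^\gamma$ consist of all ticks $a_{j,t}$ and, if $\gamma=1$, all bit moves $b_{j,t}$. We show that the plays are exactly the sequences $E_1^{\beta_1},\dots,E_t^{\beta_t}$ with $\beta$ allowed. Labeling such a play with $\beta$ then proves the lemma.

Every such sequence is a play. For the converse, note that consecutive ticks are in conflict. By (T1), a turn therefore advances each thread by at most one tick. The first turn must advance every thread, and by (T2) it equals $E_1^0$ or $E_1^1$.

Now consider an answer to $E_t^{\beta_t}$. It must contain some $a_{j,t+1}$, so $t<n$ and thread $j$ advances. By the parity condition in (T2), all threads advance. The answer contains no $b_{j,t'}$ with $t'\le t$, because each of these is attacked by a tick of this or an earlier turn. By (T1), it contains none with $t'>t+1$. By (T2), it thus equals $E_{t+1}^0$ or $E_{t+1}^1$. Finally, (T3) says that the new word is allowed. ∎

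**Example 9.** Suppose that three turns have been played, and a player adds $a_{1,4}$ but not $a_{2,4}$. The two threads now differ in parity, so an accuser becomes acceptable and refutes the turn. If the player advances all threads with the same bit, the accusers remain unacceptable. They are not deleted, and they supervise the next turn in the same way.

Next, we construct a referee. Each thread $j$ has the following gates. We omit the index $j$, and for $t=n$ we ignore $a_{t+1}$.

| Gate | Attackers | True iff |
|---|---|---|
| $\bar a_t$ | $a_t$ | $a_t\notin S$ |
| $\bar b_t$ | $b_t$ | $b_t\notin S$ |
| $\mathit{gap}_t$, for $t<n$ | $a_t,\ \bar a_{t+1}$ | $a_{t+1}\in S$ and $a_t\notin S$ |
| $\mathit{early}_t$ | $a_t,\ \bar b_t$ | $b_t\in S$ and $a_t\notin S$ |
| $\mathit{front}^0_t$ | $\bar a_t,\ a_{t+1},\ b_t$ | $a_t\in S$, $a_{t+1}\notin S$, and $b_t\notin S$ |
| $\mathit{front}^1_t$ | $\bar a_t,\ a_{t+1},\ \bar b_t$ | $a_t\in S$, $a_{t+1}\notin S$, and $b_t\in S$ |
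| $c$ | $\bar a_n$; all $b_t$ with $v_t\in C_j$; all $\bar b_t$ with $\neg v_t\in C_j$ | $a_n\in S$ and the bits falsify $C_j$ |

The threads share four gates $u_{\rho,\gamma}$, for $\rho,\gamma\in\{0,1\}$. The gate $u_{\rho,\gamma}$ is attacked by the gates $\mathit{front}^\gamma_t$ of all threads with $t\equiv\rho\pmod 2$. For each of the six pairs of distinct $u$-gates, there is a *clash gate* attacked by both. Finally, $d$ is attacked by the clash gates and by the gates $\bar a_1$, $\mathit{gap}_t$, $\mathit{early}_t$, and $c$ of all threads.

The gates form an acyclic graph, so there is exactly one run on each $S$. Rule (T1) holds iff all gates $\bar a_1$, $\mathit{gap}_t$, and $\mathit{early}_t$ are false. In that case, each thread has exactly one true front gate. Then (T2) holds iff all clash gates are false, and (T3) holds iff all gates $c$ are false. Hence this referee checks $\Gamma_\Phi$.

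**Theorem 10.** Cred *is PSPACE-complete for AFs that have pathwidth at most 15 and distance at most 2 to acyclicity.*

*Proof.* Take the refereed framework with a single site. It is computable in logarithmic space, and by Lemmas 6–8, $q$ is acceptable in it iff $\Phi$ is true. Deleting $h$ and $z$ leaves an acyclic graph.

Let $Z$ consist of $h,y,z,d$ and the four $u$-gates. For each thread $j$ and each $t$, let
$$B_{j,t}=Z\cup\{c,\ a_t,\ \bar a_t,\ b_t,\ \bar b_t,\ a_{t+1},\ \bar a_{t+1}\},$$
where the listed arguments are those of thread $j$. In lexicographic order, these bags of size at most 15 form a path decomposition of the subframework that they cover.

The remaining arguments are $x$ and the gap, early, front, and clash gates. Each of them has all its neighbors in a single bag $B_{j,t}$. For each such argument, we insert next to $B_{j,t}$ a copy of that bag with the argument added. All bags then have size at most 16. ∎

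The arguments in $Z$ have unbounded degree. Using many sites removes this feature.

**Theorem 11.** *There is a constant $k$ such that* Cred *is PSPACE-complete for AFs of bandwidth at most $k$.*

*Proof.* Use one site for each pair $(j,t)$, in lexicographic order. It contains the moves and gates of thread $j$ with index $t$. Put the gate $c$ of thread $j$ into site $(j,n)$, and put the shared gates into the last site.

Only $d$, the $u$-gates, and the gates $c$ have attackers in distant sites. Each of them computes the negation of a disjunction, which we accumulate from site to site with two new gates per site. The first is attacked by the local disjuncts and by the second gate of the previous site, if any. The second is attacked by the first, and thus holds the disjunction so far. The original gate is now attacked only by the last of these.

For $c$, the chain runs through one thread only, so at most six chains pass through any site. The modified referee is acyclic and gives the same values to the original gates, so Lemmas 6–8 apply. In the refereed framework, each site has boundedly many arguments, including those added for it in Section 3. Every attack stays within a site or joins consecutive sites. Listing the arguments site by site gives constant bandwidth. ∎

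Since our reductions need only logarithmic space, they also rule out the usual logical approach unconditionally.

**Corollary 12.** *No MSO formula defines the acceptable arguments in all AFs, or even in all AFs of pathwidth at most 15.*

*Proof.* Elberfeld, Jakoby, and Tantau [14] showed that every fixed MSO formula can be evaluated in logarithmic space on structures of bounded treewidth. By Theorem 10, a defining formula would put all of PSPACE into logarithmic space, contradicting the space hierarchy theorem. ∎

## 5 Frameworks of Bounded Treedepth

The threads of the previous section are long paths, which cannot occur when the treedepth is bounded. In this section, we replace a thread by an unordered collection of small units, one of which is started in each turn. Positions in the quantifier prefix are then encoded by numbers of units.

For each clause $C$ and each variable $v_i$ in $C$, the new game has a *pool* $P=(C,i)$ with *units* $0,1,\dots,n$.

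- Each unit $u\ge1$ has three moves, with attacks $p_u^3\to p_u^2\to p_u^1$.
- Unit $0$ has only the move $p_0^3$.
- Unit $i$ is *special*. It has an additional bit move $b_P$, attacked by $p_i^2$.

Given a set $S$ of moves, the *state* of a unit is the number of its $p$-moves in $S$, plus two in the case of unit $0$. A unit is *started* if its state is positive. The *color* of unit $u$ is $u\bmod 2$. The *bit* of $P$ is $1$ iff $b_P\in S$. The set $S$ is legal iff it obeys the following rules.

- **(P1)** For $u\ge1$ and $l\in\{1,2\}$, $p_u^{l+1}\in S$ implies $p_u^l\in S$. Also, $b_P\in S$ only if the special unit of $P$ is started.
- **(P2)** Each pool has exactly one unit in state 1 and exactly one in state 2, and their colors differ.
- **(P3)** All units in state 1, across all pools, have the same color.
- **(P4)** In pool $(C,i)$, unit $i$ is started only if all units $u<i$ are, and a unit $u>i$ is started only if unit $i$ is.
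- **(P5)** All pools whose special unit is in state 1 have the same bit.
- **(P6)** If all units in the pools of $C$ are started, then the bits of these pools satisfy $C$.

**Lemma 13.** *This game simulates $\Phi$, where $q$ is the move $p_1^1$ of any fixed pool.*

*Proof.* A *schedule* for pool $(C,i)$ is a parity-preserving permutation $\sigma$ of $\{0,\dots,n\}$ that maps each of the intervals $\{0\}$, $[1,i-1]$, $\{i\}$, and $[i+1,n]$ onto itself. We show that after a play of length $t$, there are an allowed word $\beta$ of length $t$ and a schedule $\sigma$ for each pool $(C,i)$ such that:

- $\sigma(t)$ is in state 1 and $\sigma(t-1)$ is in state 2;
- the units before these in the schedule are in state 3, and those after them are in state 0;
- the bit of the pool is $\beta_i$ if $i\le t$, and $0$ otherwise.

Since every variable has a pool, $\beta$ is unique, and we use it as the label.

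By (P1) and the conflicts within a unit, a turn raises the state of a unit by at most one. In the first turn, (P2) therefore forces unit $0$ to stay in state 2 and exactly one unit of color 1 to start in each pool. By (P4), that unit lies in the interval containing $1$. By (P1) and (P5), only the pools of $v_1$ can set their bit, and they agree. This establishes the invariant for $t=1$. Conversely, starting unit $1$ in every pool is a first turn for either value of the bit, which gives Condition 1.

Now let the invariant hold for $t$, and consider an answer to the last turn. An unplayed move that attacks this turn belongs to a unit in state 1 or 2, so such a unit advances in some pool. If it is the unit in state 2, then by (P2) the unit in state 1 must take its place. In either case, $\sigma(t)$ reaches state 2 in this pool.

By (P2), the pool's new unit in state 1 has color $(t+1)\bmod 2$. By (P3), the same is true in every pool. So in every pool, $\sigma(t)$ reaches state 2, and by (P2), $\sigma(t-1)$ reaches state 3 and exactly one new unit starts. In particular, $t<n$. By (P4), the new unit lies in the same interval as $t+1$. It has the same color as $\sigma(t+1)$, so after swapping the two in the schedule if necessary, it equals $\sigma(t+1)$.

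For $i\le t$, the bit move of pool $(C,i)$ is attacked by $p_i^2$, which belongs to this or an earlier turn, so the bit does not change. For $i>t+1$, it remains $0$ by (P1). For $i=t+1$, the pools agree on a bit $\beta_{t+1}$ by (P5). Rule (P6) applies exactly when $t+1=n$, and then says that the new word is allowed.

Conversely, for $t<n$, advance the units $\sigma(t-1)$, $\sigma(t)$, and $\sigma(t+1)$ in every pool, and give the pools of $v_{t+1}$ a common bit. This is an answer whenever the new word is allowed, which gives Condition 2. ∎

**Theorem 14.** *There is a constant $k$ such that* Cred *is PSPACE-complete for AFs with a layout of height 2 and width $k$. In particular, it is PSPACE-complete for constant treedepth.*

*Proof.* The root of the tree has one child per clause. The node of a clause has one child for each unit in its at most three pools, and the moves of the unit are placed there. We construct a referee with boundedly many gates per node. Note that any Boolean function of boundedly many values takes boundedly many gates, and a disjunction of arbitrarily many values takes two.

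*Leaves.* Each unit receives a *coin*, that is, two gates that attack each other and have no other attackers in the referee. These are the only cycles among the gates. The runs on $S$ thus correspond to the ways of choosing one side of each coin. Further gates compute whether the unit violates (P1), whether it is in each of the four states, and whether it is in a given state with a given side of its coin chosen.

*Clause nodes.* For each pool $(C,i)$, we read the state and bit of its special unit. We also compute disjunctions over the units of the pool, expressing that:

- some unit violates (P1);
- some unit of a given color is in a given state;
- some unit $u<i$ is not started, some unit $u>i$ is started, or some unit is not started (three separate values);
- some unit is in a given state with a given side of its coin chosen.

These boundedly many values determine whether (P1), (P4), or (P6) fails for $C$. They also determine whether a pool lacks a unit in state 1 or in state 2, or has two such units, one in each state, of equal color. In each of these cases, the node reports a fault. It also reports a fault if a pool has two units in the same state $l\in\{1,2\}$ whose coins show different sides.

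*Root.* Disjunctions over the clause nodes express that some fault is reported, that some unit of a given color is in state 1, and that some pool with a given bit has its special unit in state 1. The gate $d$ is true iff there is no fault, at most one such color, and at most one such bit.

If $S$ is legal, then $d$ is true in every run. If a pool has two units in state 1, or two in state 2, then choosing different sides of their coins makes $d$ false. Any other violation makes $d$ false in every run. So the referee checks the game.

Form the refereed framework with a single site, and place $h,x,y,z$ at the root. The ends of every attack lie on a common root-to-leaf path, and the construction needs only logarithmic space. Lemmas 6, 7, and 13 complete the proof. ∎

The height in Theorem 14 cannot be reduced unless P = PSPACE. To see this, we count components by type, as is customary for vertex integrity [16].

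**Theorem 15.** *For each fixed $k$,* Cred *can be solved in polynomial time for AFs with a layout of height 1 and width $k$.*

*Proof.* Let $F=(A,\to)$ be the input. By exhaustive search, find a set $X$ of at most $k$ arguments such that each connected component of $F-X$ has at most $k$ arguments.

A *configuration* is a triple $(B,E,a)$ with $a\in E\subseteq B\subseteq A$. It marks each argument by its membership in $B$, $E$, and $\{a\}$. The *type* of a component $K$ is the isomorphism type, fixing $X$ pointwise, of the subframework on $X\cup K$ with the marks on $K$. The number of types depends only on $k$. The *signature* of a configuration consists of the marks on $X$ and the number of components of each type.

There are polynomially many signatures. We can list a representative of each by distributing the components of every unmarked type among its marked versions. Two configurations with the same signature are related by an automorphism of $F$. Hence the signature determines whether $E$ is weakly admissible in the subframework $F|_B$ on $B$. In that case, we call the signature *positive*.

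An argument $a$ is acceptable in $F|_B$ iff there is a positive representative $(B',E',a')$ such that $(B',\{a'\},a')$ and $(B,\{a\},a)$ have the same signature. We determine the positive signatures in order of increasing $|B|$, by applying Definition 1 to their representatives. This requires only acceptability tests in smaller subframeworks, each of which is a lookup in the table computed so far. A final lookup for $(A,\{q\},q)$ gives the answer. ∎

## 6 Frameworks Close to Acyclicity

By Lemma 3, the acceptable arguments of an acyclic AF are those of its unique stable extension, so Cred is easy at distance zero; see also [13]. Theorem 10 gives hardness at distance two. To close the gap, we drop the bound on the width and protect the gates without using a second argument of high degree.

A set $S$ *matches* a pair $(Y,N)$ of sets of moves if $Y\subseteq S$ and $N\cap S=\emptyset$. The illegal sets of $\Gamma_\Phi$ are exactly those that match one of polynomially many pairs. Indeed, a violation of (T1) or (T3) is witnessed by at most four moves of one thread. When (T1) holds, a violation of (T2) is witnessed by at most three moves in each of two threads.

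We extend $\Gamma_\Phi$ by an *alarm* $w_m$ for each original move $m$. Alarms are moves that neither attack nor are attacked by other moves. A set $S$ is legal in the extended game iff its original moves form a legal set of $\Gamma_\Phi$, and $w_m\in S$ implies $m\in S$.

Every turn of a play contains an original move: the first by (T1), and the others because they are answers. Erasing the alarms from a play thus gives a play of $\Gamma_\Phi$, and every extension of the latter also extends the former. So the extended game simulates $\Phi$ as well.

**Theorem 16.** Cred *is PSPACE-complete for AFs that become acyclic after deleting one argument.*

*Proof.* To the AF of the extended game, we add:

- a *flag* $f_m$ for each original move $m$, attacked by $m$ and $w_m$;
- a *test* for each original move $m$, attacked by $m$ and $f_m$;
- a *test* for each forbidden pair $(Y,N)$, attacked by the flags $f_m$ with $m\in Y$ and by the moves in $N$;
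- arguments $h,s,d$ with $h\to s\to d\to h$, where $h$ also attacks all moves, including the alarms, and every test attacks $d$.

Call the result $F$. Then $F-h$ is acyclic. By Lemma 6, it suffices to show that $F$ realizes the extended game with $H=\{h\}$. Condition (R1) is immediate.

For (R2), let $S$ be a set of moves. The reduct $F^{S\cup\{h\}}$ is acyclic and consists of $d$ and of the flags and tests not attacked by $S$. Consider its stable extension. It contains $f_m$ iff $m,w_m\notin S$. It therefore contains the test for $m$ iff $w_m\in S$ and $m\notin S$. If this happens for no $m$, then it contains the test for $(Y,N)$ iff $S$ matches that pair. Hence it contains $d$ iff $S$ is legal, and Lemma 3 gives (R2).

For (R3), let $E$ be weakly admissible in $F^S$ and contain a move, and let $G=F^{S\cup E}$. Then $h\notin E$. If $d\in E$, then $s$ is present and unattacked in $G$ and refutes $E$. So $d\notin E$, and $h$ is present in $G$. As $h$ attacks $E$, it is not acceptable in $G$. Consequently, $E$ contains neither $s$ nor a test, since these would delete $d$ and leave $h$ unattacked.

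Finally, suppose that $f_m\in E$. Then $w_m\notin S\cup E$, so $w_m$ is present in $G$. It attacks nothing there, so $G^{\{w_m\}}=G-w_m$. The frameworks $G$ and $G-w_m$ have the same reduct for $\{h\}$. By Lemma 3, $h$ is therefore not acceptable in $G-w_m$ either. Since $h$ is the only attacker of $w_m$, the set $\{w_m\}$ is weakly admissible in $G$. So $w_m$ refutes $E$, a contradiction. ∎

## 7 Other Reasoning Tasks

Two further standard tasks are *verification*, which asks whether a given set is weakly admissible, and *skeptical acceptance*, which asks whether a given argument lies in every weakly preferred set. Both are in PSPACE [13]. We use the *modularization* property proved in [3]: if $E$ is weakly admissible in $F$ and $E'$ is weakly admissible in $F^E$, then $E\cup E'$ is weakly admissible in $F$.

**Corollary 17.** *Theorems 10, 11, 14, and 16 also hold for verification and for skeptical acceptance.*

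*Proof.* We first observe that if an argument $s$ of an AF $G$ attacks nothing, then the weakly admissible sets of $G-s$ are exactly those of $G$ that avoid $s$. Moreover, removing $s$ from a weakly admissible set of $G$ gives one of $G-s$. Both statements follow by a joint induction on the size of $G$. For non-empty $E$, the reducts $G^E$ and $(G-s)^{E\setminus\{s\}}$ differ at most in $s$. By the induction hypothesis, they have the same acceptable arguments apart from $s$, which is not an attacker.

Given $(F,q)$, obtain $F'$ by adding an argument $q'$ and the attack $q\to q'$. This preserves the distance to acyclicity and raises the bandwidth and the layout width by at most one. In Theorem 10, $q'$ fits into a copy of $B_{1,1}$. By definition, $\{q'\}$ is weakly admissible in $F'$ iff $q$ is not acceptable in $F$. As PSPACE is closed under complement, this settles verification.

If $q$ is acceptable in $F$, then some weakly preferred set of $F'$ contains $q$, and hence omits $q'$. Otherwise, let $E$ be weakly admissible in $F'$ with $q'\notin E$. Then $E$ is weakly admissible in $F$, so $q\notin E$. By modularization, $q$ is not acceptable in $F^E$, which is the reduct of $F'$ for $E\cup\{q'\}$. So $E\cup\{q'\}$ is weakly admissible in $F'$, and $E$ is not weakly preferred. Thus $q'$ is skeptically accepted iff $q$ is not acceptable in $F$. ∎

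## 8 Conclusions

We have shown that weak admissibility remains PSPACE-complete under the main structural restrictions that make classical argumentation tractable. Quantified Boolean formulas are also known to be PSPACE-complete at bounded pathwidth [1], but there the quantifier prefix is not part of the graph being measured. An AF has no such external order. Our reductions start from unrestricted formulas and create the order inside the graph, by keeping independent parts in step.

Several questions remain for future work. We have not determined the least treewidth at which hardness begins. Our threads contain undirected cycles, so the undirected feedback vertex number is not covered. Finally, the exponent in Theorem 15 depends on $k$, and we do not know whether the problem is fixed-parameter tractable with respect to vertex integrity.
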